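\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\TM}[1]{\mathsf{TM}_{#1}}
\newcommand{\spl}{\mathsf{split}}
\newcommand{\lnk}{\mathsf{link}}
\newcommand{\lf}{\mathtt{l}}
\newcommand{\rt}{\mathtt{r}}
\newcommand{\emp}{\langle\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\str}[1]{\xrightarrow{#1}}
\newcommand{\wk}[1]{\overset{#1}{\Rightarrow}}
\newcommand{\mac}[1]{\overset{#1}{\Rrightarrow}}
\newcommand{\lefin}{\le_{\mathit{fin}}}
\newcommand{\leinf}{\le_{\mathit{inf}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}

\title{A Fully Abstract Geometry of Concurrent Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
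Dal Lago, Tanaka and Yoshimizu interpreted multiport interaction combinators by multi-token machines. They proved the interpretation adequate for may and must convergence, provided that vicious circles count as divergent. We modify their machines and obtain a fully abstract model. For cells of any coarity, and for any routing in the rule between two multiport cells, adequacy holds without the proviso and weak bisimilarity of machines coincides with barbed congruence. Under a non-degeneracy condition on the cells available to contexts, the failures and divergences of machines also characterise the contextual preorders for may and must convergence.
\end{abstract}

\section{Introduction}
The geometry of interaction (GoI) \cite{Girard,DR} executes a program by moving tokens through a graph which is never rewritten. For Lafont's interaction combinators one token with two stacks is enough \cite{Lafont}. Mazza's \emph{multiport} interaction combinators (MICs) \cite{MazzaThesis} add cells with several principal ports. They are nondeterministic, and they are universal for a class of rewriting systems which can express the $\pi$-calculus \cite{Mazza05}.

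Dal Lago, Tanaka and Yoshimizu \cite{DTY} gave a GoI for MICs in which each multiport cell sends out tokens in search of a partner, and choices are recorded as \emph{marriages}. Their Adequacy Theorem concerns cells of coarity two. It says that a machine has a terminating run iff the net has a normal form free of vicious circles, and an infinite run iff the net diverges or reaches a vicious circle. This compares a net and its machine in isolation. It leaves open when one net may replace another in every context. Can token machines answer that question exactly?

We show that they can, after two changes to the machines. The first is a bound on the size of tokens, which grows with each marriage. It stops tokens caught in vicious circles and never obstructs a marriage. The second is a new interface, which hides the traffic of tokens and displays only its outcomes. We then prove the following.
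\begin{itemize}
\item A net and its machine have the same labelled behaviour. In particular, adequacy holds for plain normalisation and plain divergence, at every coarity (Theorem~\ref{thm:adequacy}).
\item Two machines are weakly bisimilar iff their nets are barbed congruent (Theorem~\ref{thm:fa}(1)).
\item Both halves of adequacy become inequational full abstraction theorems. Failures characterise the contextual preorder for may convergence, and traces and divergences characterise the one for must convergence (Theorem~\ref{thm:fa}(2,3)).
\end{itemize}

The last point is the hardest. A test for a trace has to be built from combinators, and the net under test can duplicate any cell with which the test listens to it. For may convergence we build a net which turns every unwanted duplication into unavoidable divergence. For must convergence duplication cannot be punished, so the semantics has to allow for it and the tests have to survive it.

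The wiring of the rule between two multiport cells is a parameter, which we call the \emph{routing}. No proof depends on the particular wiring pictured in \cite{MazzaThesis,DTY}. The first two results hold for every routing. Completeness in the third needs a condition on the cells available to contexts, called \emph{richness}. It can be decided by inspecting the rules, but we keep it as a hypothesis and have not checked it against those pictures. Every system becomes rich when four kinds of cells are added, and the hypothesis cannot simply be dropped (Proposition~\ref{prop:two}). As in the body of \cite{DTY}, erasers do not interact.

\subsection{Related Work}
The closest work is \cite{DTY}, which builds on earlier multi-token machines \cite{DFHY}. Marriages, status tokens and the use of stacks to name copies of a cell all come from there. Castellan and Clairambault \cite{CC} have since given an adequate multi-token machine for a typed language with shared memory, and unfolded it into concurrent games. We know of no earlier full abstraction theorem for multiport combinators.

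For deterministic nets, Fern\'andez and Mackie studied operational equivalence \cite{FM}, and Mazza proved full abstraction for the symmetric combinators \cite{Mazza09}. Dorman and Mazza introduced barbed bisimilarity for concurrent nets \cite{DM}. Dorman and Heindel studied labelled semantics for graph rewriting with interaction nets in mind \cite{DH}.

Our observations are standard ones: barbs \cite{MS}, reduction-closed congruence \cite{HY}, testing \cite{DNH}, and failures and divergences \cite{BHR}. Reading labels as small contexts follows \cite{LM}, and inputs which are always enabled follow \cite{HT}.

\section{Multiport Interaction Combinators in Brief}
This section fixes the calculus and the relations we wish to characterise.

\subsection{Nets}
A \emph{net} consists of finitely many cells, finitely many free ports with distinct labels, and wires which pair off all the ports. Closed loops of wire are discarded. A $\gamma$ cell has a principal port and auxiliary ports $0,1$; we put $\bar0=1$ and $\bar1=0$. An $\varepsilon$ cell has only a principal port, and to \emph{cap} a port is to wire it to an $\varepsilon$ cell.

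A $\delta$ cell of \emph{coarity} $n$ has principal ports $p_1,\dots,p_n$ and $2n$ auxiliary ports. Its \emph{kind} consists of $n$ and a \emph{routing}, which gives for each $i$:
\begin{itemize}
\item two distinct auxiliary ports $e_\lf(i),e_\rt(i)$, the \emph{exchange ports};
\item a partial injection $h_i$ from $\{1,\dots,n\}\setminus\{i\}$ to the other auxiliary ports.
\end{itemize}
The remaining auxiliary ports, at least $n-1$ of them, are \emph{spare} for $i$. A \emph{system} is a set of kinds. MICs have one kind $\delta_n$ for each $n$, and the body of \cite{DTY} uses $\delta_2$ alone.

A system is \emph{rich} if it contains kinds $\delta_1,\dots,\delta_4$ of coarities $1,\dots,4$ whose maps $h_i$ are total, and a kind, possibly one of these, in which some $h_i(k)$ is defined and is not $h_k(i)$. Totality says that interacting at one principal port does not destroy the wires at the others. The second condition then holds, for example, if $h_i(k)$ depends only on $k$, or if the idle wires are sent in order to a fixed list of $n-1$ ports.

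A \emph{context} $C$ for $\rho$ is a net some of whose free ports, the \emph{hole ports}, are labelled like those of $\rho$. Gluing along them gives $C[\rho]$. In a \emph{$\gamma$-tree}, principal ports point to the root, and the leaf $j_1\cdots j_k$ is reached from the root through auxiliary ports $j_1,\dots,j_k$.

\subsection{Reduction}
We describe the rules with the help of a bookkeeping cell $\kappa$, which has a principal port and auxiliary ports $\lf,\rt$. The cells $\gamma$ and $\kappa$ are \emph{passive}. Two $\gamma$ cells wired by their principal ports \emph{annihilate}, joining port $j$ of one to port $\bar j$ of the other. Two such $\kappa$ cells annihilate, joining ports of the same name. There are two operations on a $\delta$ cell $d$.
\begin{itemize}
\item To \emph{split} $d$, replace it by two copies $d_0,d_1$ and put a $\gamma$ cell at each of its ports, with the principal port outwards. Port $j$ of this $\gamma$ leads to the corresponding port of $d_j$ at an auxiliary port of $d$, and of $d_{\bar j}$ at a principal port.
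\item To \emph{fire} $d$ at $i$, replace it by a $\kappa$ cell with ports $p_i,e_\lf(i),e_\rt(i)$, by a wire from $p_k$ to $h_i(k)$ whenever the latter is defined, and by caps on all other ports.
\end{itemize}
The $\gamma\gamma$ rule is annihilation. The $\gamma\delta$ rule applies when a principal port of $d$ is wired to that of a $\gamma$; it splits $d$ and annihilates the two $\gamma$ cells which then meet on that wire. The $\delta\delta$ rule applies when $p_i$ of $d$ is wired to $p_j$ of another cell $d'$; it fires $d$ at $i$ and $d'$ at $j$, and annihilates the two $\kappa$ cells.

A net \emph{converges} if it reduces to a normal form, and \emph{diverges} if it has an infinite reduction. It may do both. It \emph{terminates}, or must converge, if it does not diverge. A step is \emph{harmless} if it involves no cell of coarity greater than one.

\begin{lemma}\label{lem:harmless}
Harmless steps preserve and reflect both convergence and divergence.
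\end{lemma}
\begin{proof}
Reflection is clear. A harmless redex shares no cell with any other redex, so it persists until it is reduced and commutes with all other steps. A reduction which contains it can thus be made to start with it, and one which does not can still be performed after it. Every reduction to normal form contains it.
\end{proof}

Annihilation is terminating and confluent. From now on we identify graphs with the same normal form under annihilation, called their \emph{reduced form}; the reduced form of a net never contains $\kappa$. Two ports \emph{face} each other if they are wired in the reduced form, and a port \emph{faces a $\gamma$} if it faces the principal port of one. We write $\to$ for $\gamma\delta$ and $\delta\delta$ steps, and $\Rightarrow$ for $\to^*$. By Lemma~\ref{lem:harmless} this identification affects neither convergence nor divergence. Steps are closed under contexts.

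\subsection{Why Adequacy is Not Enough}
For nets with the same free ports, define
\begin{align*}
\rho\lefin\pi&\iff\text{for all $C$, if $C[\rho]$ converges then so does $C[\pi]$;}\\
\rho\leinf\pi&\iff\text{for all $C$, if $C[\rho]$ diverges then so does $C[\pi]$.}
\end{align*}
These are the may preorder and the converse of the must preorder.

Write $\rho{\downarrow_x}$ if the free port $x$ faces a $\gamma$. This barb persists under reduction. \emph{Barbed congruence} $\cong$ is the largest symmetric relation, closed under contexts, such that $\rho\cong\pi$ implies:
\begin{enumerate}
\item if $\rho\to\rho'$ then $\pi\Rightarrow\pi'$ for some $\pi'$ with $\rho'\cong\pi'$;
\item if $\rho{\downarrow_x}$ then $\pi\Rightarrow\pi'$ for some $\pi'$ with $\pi'{\downarrow_x}$ and $\rho\cong\pi'$.
\end{enumerate}
The more usual definition omits the final requirement $\rho\cong\pi'$. We call the resulting relation $\cong_w$. The two will agree in rich systems.

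An adequate model can be far from these relations. All of them equate the empty net with a closed normal net containing a vicious circle, whose machine in \cite{DTY} diverges. There are subtler obstacles too. A net can make two cells of a context fire by merely wiring them together, or by meeting each in turn. And if a context diverges after one of its cells fires, it also diverges after that cell is split and all the copies fire. The next section builds these facts into the observations.

\section{Transition Systems and Observations}
\subsection{Actions}
A \emph{word} is a pair of stacks, that is, an element of the monoid $\{0,1\}^*\times\{\lf,\rt\}^*$. We write it as a string, top on the left, in which digits commute with letters. The empty word is $\emp$, and $\ov w$ is $w$ with $0$ and $1$ swapped. A \emph{location} is a label followed by a word.

Each state of our transition systems has a finite set of \emph{open} locations, initially the labels of a net. Besides the internal action $\tau$, there are the following actions on distinct open locations $x,y$:
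\begin{itemize}
\item $\spl(x)$, which replaces $x$ by $x0,x1$;
\item $\lnk(x,y)$, which removes $x$ and $y$;
\item $\gamma(x)$, which leaves the open locations unchanged;
\item $\delta(X)$, where $X$ is $\{x\}$ or $\{x,y\}$, which replaces each $z\in X$ by $z\lf,z\rt$.
\end{itemize}
The first two are \emph{inputs}. We only consider sequences of actions which respect this discipline. We write $\wk t$ for a run with visible part $t$, and $\approx$ for weak bisimilarity.

Nets form such a transition system, with the free ports as open locations and $\to$ as $\tau$.
\begin{itemize}
\item $\spl(x)$ attaches a $\gamma$ to $x$ by its principal port, and labels its port $\bar j$ by $xj$. The action $\lnk(x,y)$ wires $x$ to $y$. Both are always enabled.
\item $\gamma(x)$ is enabled if $\rho{\downarrow_x}$, and does not change the net.
\item $\delta(x)$ is enabled if $x$ faces a port $p_i$ of a $\delta$ cell, and fires that cell at $i$. The action $\delta(x,y)$ is enabled if $x$ faces $y$. In both cases a $\kappa$ is attached by its principal port to each $z\in X$, with its auxiliary ports labelled $z\lf,z\rt$. The two $\kappa$ cells annihilate.
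\end{itemize}

\subsection{Failures}
A \emph{refusal} $R$ is a set of disjoint \emph{blocks}, each consisting of one or two open locations. A state \emph{refuses} $R$ if it enables none of the following: $\tau$; an action $\gamma(x)$ or $\delta(x)$ with $x$ in a block; an action $\delta(x,y)$ with $x,y$ in different blocks.

A \emph{sequentialisation} of $t$ replaces some actions $\delta(x,y)$, possibly none, by $\delta(x)\delta(y)$ or $\delta(y)\delta(x)$. The set $\FF(S)$ of \emph{failures} of a state $S$ consists of the pairs $(t,R)$ such that $S\wk{t'}S'$ for some sequentialisation $t'$ of $t$ and some $S'$ refusing $R$.

\subsection{Traces and Divergences}
Here we allow a system to work on finer locations than the observer does. A \emph{view} is a set $V$ of locations, with a finite binary tree $T_x$ for each $x\in V$, such that the open locations are the $xu$ with $u$ a leaf of $T_x$. Initially $V$ is the set of open locations.

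For $X\subseteq V$, an \emph{$X$-run} is a finite or infinite run whose visible part is a concatenation of pieces $\gamma(z)\spl(z)$ and $\delta(Z)$, with $z\in X\{0,1\}^*$ and $Z\subseteq X\{0,1\}^*$. A \emph{macro run} for an action $\alpha$ on $V$ is a finite run as follows, with $\tau$ allowed anywhere.
\begin{itemize}
\item For $\spl(x)$ or $\gamma(x)$, it performs $\alpha$ if $x$ is open, and no visible action otherwise.
\item For $\lnk(x,y)$, it performs $\alpha$ if both locations are open. Otherwise it consists of macro runs for $\spl(x)$, $\spl(y)$, $\lnk(x0,y1)$ and $\lnk(x1,y0)$.
\item For $\delta(X)$, it is an $X$-run after which no location in $X\{0,1\}^*$ is open.
\end{itemize}
Updating $V$ by $\alpha$ gives a view of the final state, so macro runs can be concatenated. Let $\TT(S)$ be the set of sequences which have a macro run from $S$. It contains the ordinary traces of $S$.

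A state \emph{diverges on} $\delta(X)$ if it has an infinite $X$-run, and on $\gamma(x)$ if it has an infinite $\{x\}$-run. The set $\DD(S)$ consists of the sequences which have either a prefix $t$ with a macro run ending in a state with an infinite $\tau$-run, or a prefix $t\alpha$ such that a macro run for $t$ ends in a state which diverges on $\alpha$.

For nets these notions have a direct description. Let $O_X$ be the context which attaches a $\delta_1$ to each $x\in X$ by its principal port and labels its exchange ports $x\lf,x\rt$. (This definition does not need $\delta_1$ to be in the system.) Write $\pi\mac{\delta(X)}\pi'$ if $O_X[\pi]\Rightarrow\pi'$ and no copy of the attached cells is left in $\pi'$. For other actions let $\mac\alpha$ be $\wk\alpha$. Given a view, let $W(\pi)$ be $\pi$ with a $\gamma$-tree of shape $T_x$ attached for each $x\in V$, with leaf $u$ at $xu$ and root labelled $x$.

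\begin{lemma}\label{lem:macro}
$W(\pi)\mac\alpha\xi$ iff $\xi=W(\pi')$ for some macro run for $\alpha$ from $\pi$ to $\pi'$. Moreover, $W(\pi)$ diverges iff $\pi$ does, and $O_X[W(\pi)]$ diverges iff $\pi$ has an infinite $X$-run.
\end{lemma}
\begin{proof}
The trees meet $\pi$ through auxiliary ports, so $W(\pi)$ and $\pi$ have the same steps. If $x$ is not open, then $W(\pi){\downarrow_x}$, and $\spl(x)$ annihilates the root of the tree at $x$. If $x$ is open, $\spl(x)$ and $\gamma(x)$ act on $W(\pi)$ as on $\pi$.

The four actions replacing $\lnk(x,y)$ connect $x$ and $y$ through two $\gamma$ cells, with port $j$ of one wired to port $\bar j$ of the other. When $x$ or $y$ faces a $\gamma$, one annihilation shows that this is the same as a plain wire. The claim for $\lnk$ follows by induction on the trees.

In $O_X[W(\pi)]$ the trees split the attached cells. These steps are harmless, and they occur in any reduction which leaves no copy, so we may perform them first. There is then one copy at each open location of $X\{0,1\}^*$, and trees $T_x$ at $x\lf$ and $x\rt$. Each further step is a step of $\pi$, or the splitting of the copy at some $z$, or the firing of the copies at some $Z$. These are exactly $\tau$, $\gamma(z)\spl(z)$ and $\delta(Z)$, and they preserve this form of the net.
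\end{proof}

Thus $\TT(\pi)$ is the set of traces of $\pi$ for $\Rrightarrow$. Also, $t\in\DD(\pi)$ iff $\pi$ diverges, or $t=\alpha t'$ and either $\pi$ diverges on $\alpha$ or $\pi\mac\alpha\pi'$ with $t'\in\DD(\pi')$.

\section{Multi-Token Machines}
We now define the machine $\TM\rho$. The net $\rho$ is fixed and is never rewritten. Let $N$ be its number of ports.

\subsection{States}
A \emph{copy} is a pair $(d,a)$ of a $\delta$ cell of $\rho$ and a word $a\in\{0,1\}^*$. A \emph{site} is a triple $(d,a,i)$ or a location $\ell w$. The \emph{port} of the site is $p_i$ of $d$, respectively $\ell$, and its \emph{address} is $a$, respectively $w$. A state is a finite set of tokens of two sorts.
\begin{itemize}
\item A \emph{status token} gives a copy the status $\gamma$ or a port number $i$, or gives a location the status $\gamma$, $\delta$ or another location. Status tokens are never removed.
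\item A \emph{marriage token} records the site it belongs to, the port of $\rho$ it is about to enter, and a word. It \emph{leaves} a port if it is about to enter the other end of that port's wire.
\end{itemize}
A site is \emph{live} if it has a marriage token. To \emph{open} a site of address $w$ is to give it a token which leaves its port with $\ov w$. To \emph{close} it is to remove its token. The initial state has no status tokens and is obtained by opening all sites of address $\emp$. The open locations of a state are the live ones.

\subsection{Internal Transition Rules}
A marriage token \emph{moves} according to the following table, where $j$ is a digit, $k$ a letter and $c$ any word.
\[
\begin{array}{ll|ll|l}
\text{enters}&\text{with}&\text{leaves}&\text{with}&\text{provided that}\\\hline
\text{port $j$ of a $\gamma$}&c&\text{its principal port}&jc&\\
\text{the principal port of a $\gamma$}&jc&\text{its port $\bar j$}&c&\\
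e_k(i)\text{ of }d&\ov ac&p_i&\ov akc&(d,a)\text{ has status }i\\
p_i\text{ of }d&akc&e_k(i)&ac&(d,a)\text{ has status }i\\
p_{i'}\text{ of }d&ac&h_i(i')&ac&(d,a)\text{ has status }i\\
h_i(i')\text{ of }d&\ov ac&p_{i'}&\ov ac&(d,a)\text{ has status }i\\
\text{the free port }\ell&wc&\text{the free port }\ell'&\ov{w'}c&\ell w\text{ has status }\ell'w'
\end{array}
\]
A move is allowed only if the new word has length at most $N(1+m)$, where $m$ is the current number of status tokens.

A token is \emph{at} a site if it is entering the port of the site and its word is the address of the site. A token \emph{sees $\gamma$} in three cases: it is entering the principal port of a $\gamma$ with $\emp$; it is at a site whose copy or location has status $\gamma$; or it is entering an auxiliary port of $d$ with $\ov a$, where $(d,a)$ has status $\gamma$. There are two internal \emph{marriages}.
\begin{itemize}
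\item If the token of $(d,a,i)$ sees $\gamma$, then $(d,a)$ gets status $\gamma$. Its sites are closed, and those of $(d,a0)$ and $(d,a1)$ are opened.
\item If the token of $(d,a,i)$ is at a live site $(d',a',i')$ of another copy, then the two copies get statuses $i$ and $i'$, and all their sites are closed.
\end{itemize}
Moves and internal marriages are the $\tau$ transitions.

\subsection{External Transition Rules}
Each rule below also closes and opens locations as its action prescribes.
\begin{itemize}
\item $\spl(x)$ gives $x$ status $\gamma$. The action $\lnk(x,y)$ gives $x$ status $y$, and $y$ status $x$.
\item $\gamma(x)$ is enabled if the token of $x$ sees $\gamma$. It changes nothing.
\item $\delta(x)$ is enabled if the token of $x$ is at a live site $(d,a,i)$. It gives $x$ status $\delta$ and $(d,a)$ status $i$, and closes the sites of $(d,a)$.
\item $\delta(x,y)$ is enabled if the token of $x$ is at $y$. It gives both locations status $\delta$.
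\end{itemize}

\subsection{Basic Properties}
Let $U$ be a graph, not necessarily reduced, whose reduced form is a net. Let $p$ be a free port or a principal port of a $\delta$ cell. The \emph{walk} from $p$ is that of a token which leaves $p$ with $\emp$ and crosses only passive cells. It crosses $\gamma$ as in the table. It crosses $\kappa$ from port $k$ by pushing $k$, and towards port $k$ by popping $k$.

\begin{lemma}\label{lem:walk}
The walk never repeats a port with the same word. The port $p$ faces a port $q$, not of a passive cell, iff the walk reaches $q$ with $\emp$. It faces a $\gamma$ iff the walk reaches the principal port of some $\gamma$ with $\emp$. In both cases, no word on the walk is longer than the number of passive cells of $U$.
\end{lemma}
\begin{proof}
Each pair of a port and a word has at most one predecessor, and the initial pair has none. This excludes repetitions.

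For the rest, use induction on the number of annihilations. Suppose $U$ is reduced. Then either the walk stops at once, or it enters an auxiliary port of a $\gamma$. In the latter case it never enters the principal port of a passive cell, so its word stays non-empty. Now let $U$ annihilate to $U'$. A token entering the redex pushes a symbol, pops it at once, and leaves where the new wire leads. So the walk in $U$ is the walk in $U'$ with such detours inserted. Within a detour the word is non-empty and is longer by one.
\end{proof}

The \emph{unfolding} $U(S)$ of a reachable state $S$ is obtained from $\rho$ by performing the operations recorded by the status tokens, without annihilating anything. A copy is split or fired, and a location receives a $\gamma$, a $\kappa$ or a wire. Each status token contributes at most $N$ passive cells, so $U(S)$ has at most $N(1+m)$ of them.

\subsection{Adequacy}
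\begin{theorem}[Adequacy]\label{thm:adequacy}
In every system, the following hold for each reachable state $S$ of $\TM\rho$.
\begin{enumerate}
\item Moves preserve $U(S)$, and there is no infinite sequence of moves.
\item If $S\str\alpha S'$ is not a move, then $U(S)\str\alpha U(S')$.
\item If $S$ has no move, then every transition of $U(S)$ arises in this way.
\end{enumerate}
Hence $\TM\rho\approx\rho$, and the two have the same sets $\FF$, $\TT$ and $\DD$. In particular, $\TM\rho$ has a finite maximal internal run iff $\rho$ converges, and an infinite one iff $\rho$ diverges.
\end{theorem}
\begin{proof}
In $U(S)$, each port of a cell $d$ carries a $\gamma$-tree. The copy $(d,a)$ is at leaf $a$ on auxiliary ports and at leaf $\ov a$ on principal ones. So a token reaches this copy by popping $\ov a$ from the auxiliary side or $a$ from the principal side. It departs by pushing $a$ or $\ov a$, respectively. Likewise, it reaches the location $\ell w$ by popping $w$ and departs by pushing $\ov w$.

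It follows that the moves in the table are exactly the segments of walks between consecutive wires of $\rho$. A token is at a live site iff its walk ends there with $\emp$ before returning to a wire of $\rho$. It sees $\gamma$ iff its walk ends in the same way at the principal port of a $\gamma$.

By induction on runs, the reduced form of $U(S)$ is a net, the live sites are its free ports and the principal ports of its $\delta$ cells, and each token lies on the walk of its site. Indeed, Lemma~\ref{lem:walk} shows that the guard of a transition other than a move implies the guard of the corresponding transition of $U(S)$, and their effects agree. This proves (2). Such a transition alters only $\delta$ cells and free ports, which no walk crosses, so the surviving tokens are still on their walks.

During a sequence of moves there are finitely many tokens, their words are bounded, and none repeats a position with the same word. This proves (1). By Lemma~\ref{lem:walk}, the bound never stops a token whose walk witnesses a transition of $U(S)$. When no move is possible, all such tokens have therefore arrived, which proves (3).

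So runs of the machine project to runs of the net, infinite ones to infinite ones, and runs of the net lift to the machine. States without moves enable the same actions as their unfoldings. The remaining claims follow.
\end{proof}

In particular, if $\rho\to\pi$ then $\TM\rho$ weakly simulates $\TM\pi$, which is soundness in the sense of \cite{DTY}. From now on we compute $\approx$, $\FF$, $\TT$ and $\DD$ on nets.

\section{Soundness}
This section shows that, in every system, the model makes all the distinctions that contexts make.

\subsection{Decomposing Reductions}
A reduced context is \emph{guarded} if no hole port is wired to another hole port or to the principal port of a $\gamma$. An offending wire can be moved into the hole by $\lnk$, and an offending $\gamma$ by $\spl$. Repeating this turns any context $C$ into a guarded context $K$ and a sequence $u$ of inputs, such that $C[\pi]=K[\pi']$ whenever $\pi\str u\pi'$.

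For guarded $K$, a \emph{context step} $K\str tK'$ is one of the following operations, followed by the inputs $u$ which make the result guarded.
\begin{itemize}
\item Perform a step of $K$. Here $t=u$.
\item Split a $\delta$ cell which has a principal port at the hole port $x$. Here $t=\gamma(x)u$.
\item Take a $\delta$ cell with a principal port at each $x\in X$, distinct cells for distinct $x$. Fire each cell there and remove its $\kappa$, leaving hole ports $x\lf,x\rt$. Here $t=\delta(X)u$.
\end{itemize}

\begin{lemma}\label{lem:dec}
Let $K$ be guarded.
\begin{enumerate}
\item Each step of $K[\rho]$ leads either to $K[\rho']$ with $\rho\to\rho'$, or to $K'[\rho']$ with $K\str tK'$ and $\rho\str t\rho'$.
\item If $K\str tK'$ and $\pi\wk{t'}\pi'$ for a sequentialisation $t'$ of $t$, then $K[\pi]\to^+K'[\pi']$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $K$ is guarded, gluing it to the reduced form of $\rho$ gives a reduced net. A redex lying in neither part involves a $\delta$ cell of $K$. The partner is a $\gamma$ of $\rho$, a $\delta$ of $\rho$, or another $\delta$ of $K$ reached through a wire of $\rho$. These are the actions $\gamma(x)$, $\delta(x)$ and $\delta(x,y)$, which proves (1). Conversely, each of these actions gives the corresponding redex. If $\delta(x,y)$ is sequentialised, the two cells of $K$ fire one after the other, with the same effect on $K$.
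\end{proof}

\begin{proposition}\label{prop:s1}
If $\rho\approx\pi$ then $\rho\cong\pi$. If $\FF(\rho)\subseteq\FF(\pi)$ then $\rho\lefin\pi$.
\end{proposition}
\begin{proof}
The pairs $(C[\rho],C[\pi])$ with $\rho\approx\pi$ form a symmetric relation closed under contexts. After matching the inputs $u$, we may suppose that the context is a guarded $K$. Lemma~\ref{lem:dec} then gives the clause for steps. A barb of $K[\rho]$ either belongs to $K$ or comes from a barb $\rho{\downarrow_x}$ through a wire of $K$. In the latter case, matching $\gamma(x)$ gives the clause for barbs.

For the second claim, decompose a converging reduction as $\rho\wk t\rho'$ together with context steps leading to $K$, where $K[\rho']$ is normal. Let $X$ be the set of hole ports of $K$ wired to principal ports of $\delta$ cells. Let $R$ consist of the pairs in $X$ which face each other in $\rho'$, and of the remaining singletons. By normality, $\rho'$ refuses $R$, and the two ports of any pair lead to the same cell of $K$. So $\pi$ reaches some $\pi'$ refusing $R$ by a sequentialisation of $t$. Then $C[\pi]\Rightarrow K[\pi']$ by Lemma~\ref{lem:dec}(2), and this net is normal by Lemma~\ref{lem:dec}(1).
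\end{proof}

\subsection{Expansions}
For a finite binary tree $T$, let $\eta_T$ consist of two $\gamma$-trees, of shapes $T$ and $\ov T$, with leaf $a$ wired to leaf $\ov a$. An \emph{expansion} of a net replaces each wire by some $\eta_T$, and each $\varepsilon$ by a $\gamma$-tree with capped leaves. Trivial trees are allowed.

Annihilating roots shows that an $\eta_T$ on the principal port of a $\gamma$ can be traded for expansions of its auxiliary wires. It also shows, by induction, that $\eta_T$ and $\eta_{T'}$ in series form some $\eta_{T''}$. Hence an expansion of a net is also an expansion of its reduced form.

Let $\kappa^T$ be the result of splitting a $\delta_1$ along $T$ and firing all its copies. Firing replaces a cell by a disjoint union of a $\kappa$, wires and caps. Consequently:
\begin{quote}
$(*)$ Splitting a cell along $T$ and firing all its copies at $i$ is the same as firing it at $i$, replacing the $\kappa$ by $\kappa^T$, and expanding the new wires and caps.
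\end{quote}
Let $|\xi|$ be the supremum of the lengths of the reductions of $\xi$. Reduction is finitely branching, so $\xi$ diverges iff $|\xi|=\infty$.

\begin{lemma}\label{lem:exp}
If $\xi$ is an expansion of $\theta$, then $|\xi|\ge|\theta|$.
\end{lemma}
\begin{proof}
It suffices to match a step $\theta\to\theta'$ by at least one step from $\xi$ to an expansion of $\theta'$. For a $\gamma\delta$ step, move the expansion of the redex wire behind the $\gamma$ and perform the same step. For a $\delta\delta$ step whose wire has become $\eta_T$, split the two cells along the two trees. Their copies then face each other in pairs, and we fire them all. The resulting $\kappa^T$ and $\kappa^{\ov T}$ annihilate, leaving expansions of the two exchange wires. By $(*)$ the result is an expansion of $\theta'$.
\end{proof}

\begin{proposition}\label{prop:s2}
If $\DD(\rho)\subseteq\DD(\pi)$ and $\TT(\rho)\subseteq\TT(\pi)\cup\DD(\pi)$, then $\rho\leinf\pi$.
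\end{proposition}
\begin{proof}
Consider a context step $K\str tK'$ and any net $\xi$. If $K$ has distinct $\delta$ cells with principal ports at $X$, then each $X$-run of $\xi$ gives a reduction of $K[\xi]$, in which the copies of these cells are split and fired as the run dictates. An infinite $X$-run thus makes $K[\xi]$ diverge. By $(*)$, a transition $\xi\mac{\delta(X)}\xi_1$ leads from $K[\xi]$, in at least one step, to an expansion of $K_1[\xi_1]$, where $K_1$ is $K$ with these cells fired and their $\kappa$ cells removed. The other actions are matched exactly. Lemma~\ref{lem:exp} now gives two facts:
\begin{enumerate}
\item[(a)] if $\xi\mac t\xi'$, then $|K[\xi]|\ge1+|K'[\xi']|$;
\item[(b)] if $t\in\DD(\xi)$, then $K[\xi]$ diverges.
\end{enumerate}

Decompose an infinite reduction of $C[\rho]$ into initial inputs $u$, steps of $\rho$, and context steps labelled $t_1,t_2,\dots$. Each $s_n=ut_1\cdots t_n$ lies in $\TT(\rho)$. If there is a last context step, or none, the corresponding $s_n$ lies in $\DD(\rho)$. If some $s_n$ lies in $\DD(\pi)$, then $C[\pi]$ diverges by (a) and (b). Otherwise there are infinitely many $s_n$, all in $\TT(\pi)$, and (a) gives $|C[\pi]|\ge n$ for every $n$.
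\end{proof}

\section{Full Abstraction}
\begin{theorem}[Full Abstraction]\label{thm:fa}
Let $\rho$ and $\pi$ have the same free ports. If the system has a kind of coarity at least two, then
\begin{enumerate}
\item[(1)] $\rho\cong\pi$ iff $\TM\rho\approx\TM\pi$.
\end{enumerate}
If the system is rich, then moreover
\begin{enumerate}
\item[(2)] $\rho\lefin\pi$ iff $\FF(\TM\rho)\subseteq\FF(\TM\pi)$;
\item[(3)] $\rho\leinf\pi$ iff $\DD(\TM\rho)\subseteq\DD(\TM\pi)$ and $\TT(\TM\rho)\subseteq\TT(\TM\pi)\cup\DD(\TM\pi)$;
\item[(4)] $\rho\cong_w\pi$ iff $\TM\rho\approx\TM\pi$.
\end{enumerate}
\end{theorem}

The implications from right to left follow from Theorem~\ref{thm:adequacy} and Propositions~\ref{prop:s1} and~\ref{prop:s2}. In the rest of this section we build the contexts needed for the converses. \emph{In all constructions, ports of cells which are not mentioned are capped.} Note also that $\cong$ and $\cong_w$ ignore closed components, since these take part in no barb and in no step of the rest of a net.

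\subsection{Observing One Action}
A \emph{fuse} is a $\delta$ cell of coarity at least two, with $p_1$ as its input, a $\gamma$ facing $p_2$, and a fresh free port $o$ on a port which is spare for $1$. Unless it is split, it can fire only at $1$, and then $o$ is capped. Until it fires it can be split, which produces the barb $o$ for good. So a reduct can never again show the barb $o$ iff the fuse has fired unsplit.

\begin{proof}[Proof of Theorem~\ref{thm:fa}(1)]
We show that $\cong$ is a weak bisimulation. Its definition takes care of $\tau$, of inputs and of $\gamma(x)$.

Let $\rho\cong\pi$ and $\rho\str{\delta(x)}\rho'$. Attach a fuse to $x$ and label its exchange ports $x\lf,x\rt$. With $\rho$ it fires, giving $\rho'$ and some disconnected debris which contains $o$. In the matching reduction with $\pi$, the fuse must also fire unsplit. This gives the same debris and a net $\pi'$ with $\pi\wk{\delta(x)}\pi'$. Capping $o$ closes the debris, so $\rho'\cong\pi'$.

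If $\rho\str{\delta(x,y)}\rho'$, use two fuses. In every reduct of $\rho$ the port $x$ faces $y$, so no reduct enables $\delta(x)$ or $\delta(y)$. By the previous case the same holds for $\pi$. Hence the fuses attached to $\pi$ fire with each other, and we conclude as before.
\end{proof}

\subsection{Forbidding Duplication}
From here to the end of the proof of Theorem~\ref{thm:fa}, the system is rich.

Let $\Omega$ consist of a $\gamma$ and a $\delta_1$, with port $0$ of the former wired to an auxiliary port of the latter. Its \emph{ends} are the two principal ports. If the ends are joined, the resulting redex reproduces itself in copy $0$ at every step. The net then diverges and does not converge.

A \emph{bomb} is the following normal net, whose one free port is $p_1$ of a $\delta_2$ cell $I$. The port of $I$ which is spare for $1$ is wired to $p_1$ of a $\delta_3$ cell $b$, and $p_2$ and $p_3$ of $b$ are wired together. Let $u_i$ be the port $e_\lf(i)$ of $b$, for $i=2,3$. Each of these ports carries a $\gamma$, attached by its principal port. For $(i,j)=(2,3)$ and $(3,2)$ there is an $\Omega$, with its $\delta$ end at port $0$ of the $\gamma$ on $u_i$ and its $\gamma$ end at port $1$ of the $\gamma$ on $u_j$. If $u_2=u_3$, there is just one such $\gamma$ and one $\Omega$.

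\begin{lemma}\label{lem:bomb}
A net in which a bomb faces a $\gamma$ does not converge.
\end{lemma}
\begin{proof}
Suppose that its machine reaches, by internal transitions, a state with no internal transition. The cell $I$ cannot fire, so it has been split. Its copies can fire only at $1$, so no token passes through its spare port. Hence no copy of $b$ fires at $1$. The token of $(b,\emp,1)$ sees $\gamma$, and $(b,\emp)$ cannot fire with itself, so $b$ has been split.

A copy $(b,a)$ can fire only together with $(b,\ov a)$, one at $2$ and the other at $3$. This follows by induction on time. The tokens of $(b,a)$ on the wire $p_2$--$p_3$ carry $\ov a$. They could move on only if a copy whose address is a prefix of $\ov a$ had fired. But its partner would be $(b,a)$ or an ancestor of it, which is impossible while $(b,a)$ is live.

No copy of $b$ is live in the final state. Otherwise take a live $(b,a)$ with $a$ shortest; then $a\neq\ov a$. No prefix of $\ov a$ has fired and no proper prefix is live. So $(b,\ov a)$ is live or split, and in both cases a marriage is enabled.

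Let $(b,a)$ be the fired copy for which $\ov a$ is a prefix of $0111\cdots$, and let $i$ be its status. Let $f$ be the $\delta_1$ cell whose principal port is at port $0$ of the $\gamma$ on $u_i$. The token of $(f,0^k,1)$ enters $u_i$ with $01^k$. If this word is a proper prefix of $\ov a$, the token sees $\gamma$. Otherwise it crosses $(b,a)$ and $(b,\ov a)$, leaves $u_j$ with $01^k$, and reaches the $\gamma$ end of the same $\Omega$ with $1^k$. If $k=0$ it sees $\gamma$ there. If $k>0$ it goes on to an auxiliary port of $f$ with $1^{k-1}$, and sees $\gamma$ because $(f,0^{k-1})$ is split.

This path meets no live site, so $(f,0^k)$ never fires. Nor can it be live in the final state. Hence it has been split for every $k$, which is impossible in a finite run.
\end{proof}

A \emph{gate} is a $\delta_3$ with input $p_1$, with $p_2$ wired to $p_3$, and with a bomb on a port which is spare for $1$. Its \emph{terminals} are $h_1(2)$ and $h_1(3)$. Unless it is split, a gate can fire only at its input, and this joins its terminals. We say that a gate \emph{fires} only in this unsplit case. By Lemma~\ref{lem:bomb}, no reduction to normal form splits a gate.

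A \emph{mine} is a gate with the ends of an $\Omega$ on its terminals. A net does not converge if a mine in it faces a $\gamma$ or another mine: that redex persists until the mine is split or fired.

\subsection{Acknowledging Actions}
Tests must perform actions in sequence, so they need a signal that an action has taken place. A \emph{stub} is a $\delta_1$ with capped auxiliary ports. Take the kind and the indices $i,k$ from the second condition of richness. A \emph{probe} is a cell of this kind with \emph{input} $p_i$, a stub on $p_k$, and \emph{output} $h_i(k)$. A \emph{reader} of depth $m$ is a complete $\gamma$-tree of depth $m$, with its root on the output of a probe and with gates on some leaves. It is \emph{full} if every leaf has a gate.

For $\alpha=\delta(X)$ or $\alpha=\gamma(x)$, we define a context $G^m_\alpha$ whose readers have depth $m$. In the second case, put $X=\{x\}$ and assume $m\ge1$.
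\begin{itemize}
\item For $\delta(X)$, attach to each $x\in X$ a probe with a full reader, and label $e_\lf(i),e_\rt(i)$ by $x\lf,x\rt$.
\item For $\gamma(x)$, attach $p_1$ of a $\delta_3$ cell $Q$ to $x$, and give its port $h_2(1)$ the label $x$. On $p_2$ of $Q$ put a probe $P_0$ with a full reader. Wire $p_3$ of $Q$ to $p_1$ of a $\delta_3$ cell $A$. On $p_2$ and $p_3$ of $A$ put probes $P_1$ and $P_2$, whose readers have one gate each, at $0^m$ and $1^m$ respectively.
\end{itemize}
Locations outside $X$ are passed through. These and the ports just labelled are the \emph{continuation ports}. Finally, connect the terminals of all the gates in series between two fresh free ports $z,z'$.

In the second context, $A$ can serve both $P_1$ and $P_2$ only if it has been duplicated, which witnesses the $\gamma$. The probe $P_0$ then takes the copies of $Q$ off the net.

\begin{lemma}\label{lem:gadget}
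For every net $\pi$ the following hold.
\begin{enumerate}
\item Consider a reduct of $G^m_\alpha[\pi]$ in which no gate has been split. Unless all gates have fired, $z$ and $z'$ face auxiliary ports. If all have fired, the reduct consists of the wire $z$--$z'$, closed components, and a net $\pi'$ with $\pi\mac\alpha\pi'$. If $m=0$ or $\alpha=\gamma(x)$, then $\pi\wk t\pi'$ for a sequentialisation $t$ of $\alpha$.
\item If $\pi\mac\alpha\pi'$, then for all large $m$ there is such a reduct for $\pi'$, with normal closed components. If $\pi\wk t\pi'$ for a sequentialisation $t$ of $\alpha$, one may take $m=0$ for $\delta(X)$ and $m=1$ for $\gamma(x)$.
\item If $O_X[\pi]$ terminates, then for all large $m$ the net $G^m_\alpha[\pi]$ terminates and never splits a gate.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the probes, $Q$ and $A$ \emph{working cells}, and those attached to $\pi$ \emph{contact cells}. The wires between working cells form trees rooted at the contact cells. When a cell is split, each of its capped ports becomes a $\gamma$-tree with capped root. Nothing can interact with the leaves of such a tree, and we still call them capped.

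Consider first what reaches a reader. If a copy of a probe fires at its input, its output receives the wire leading to the matching copy of the stub. The only other possible partner of the copy is that stub, at $p_k$. In this case the input wire does not go to the output, since $h_i(k)$ is not $h_k(i)$. The output is then capped, or joined to a capped port of the stub or of the probe. So a reader interacts only with the $\gamma$ cells made by splitting its probe, and with the stubs of copies which have fired at the input. It splits these stubs down to depth $m$. This gives:
\begin{enumerate}
\item[(a)] a gate can be split only if its probe has been split to a depth greater than $m$;
\item[(b)] the gate at leaf $v$ can fire, after splitting stubs, iff a copy of its probe with address $a$ has fired at the input, where $\ov a$ is a prefix of $v$.
\end{enumerate}

Next, a $\gamma$ which faces a principal port of a working copy comes from $\pi$, or from splitting the matching copy of a neighbour. A stub still attached to its probe is split only after that probe. By induction on time, contact copies are therefore split only by $\pi$, and other working copies only after the matching copy of their parent. A contact copy which fires at a port not attached to $\pi$ sends the wire of $\pi$ to a capped port or towards a continuation port, where it meets no partner. Hence:
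\begin{enumerate}
\item[(c)] each reduction of $G^m_\alpha[\pi]$ induces an $X$-run of $\pi$, and no working cell is split deeper than its contact cell.
\end{enumerate}

For (3), the $X$-runs of $\pi$ have bounded length, by Lemma~\ref{lem:macro} and finite branching. Let $m$ exceed the bound. By (a) and (c), no gate is split and the bombs stay inert. Working cells and stubs have boundedly many copies, so all reductions are finite.

For (1), the first claim follows from the series connection. Suppose all gates have fired. If $\alpha=\delta(X)$, then by (b) every copy of a probe which was not split has fired at its input. The induced $X$-run is thus a macro run, and the part of the net joined to $\pi$ and the continuation ports is the corresponding reduct of $O_X[\pi]$. The rest, apart from $z$--$z'$, is closed. If $m=0$, no probe was split, so the run sequentialises $\alpha$.

If $\alpha=\gamma(x)$, the same argument for $P_0$ shows that every unsplit copy of $Q$ has fired at $2$. The tree on $h_2(1)$ then restores exactly the $\gamma$ cells which $Q$ took from $\pi$, so $\pi'$ is a reduct of $\pi$. Copies of $A$ have fired both at $2$ and at $3$. Hence $A$ was split, and by (c) so was $Q$. Thus $\pi'{\downarrow_x}$.

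For (2) with $\alpha=\delta(X)$, let the probes follow the given $X$-run, and take $m$ at least the depth to which they are split. With $\alpha=\gamma(x)$, reduce $\pi$ to $\pi'$ and split each working cell once. Fire both copies of $Q$ with those of $P_0$. The copies of $P_1$ and $P_2$ which serve $0^m$ and $1^m$ face different copies of $A$, so we can fire them too. In either case all gates can now fire, by (b). The closed components terminate, because their working cells and stubs cannot be split beyond depth $m$.
\end{proof}

Given a context $C'$ for the continuation ports, let $G^m_\alpha\triangleright C'$ connect the two through a \emph{relay}. This is a pair of identical non-trivial trees of $\delta_1$ cells, rooted at $z$ and $z'$. Each continuation port is put on a leaf of the first tree, and the matching hole port of $C'$ on the same leaf of the second. We may put a further net with two free ports \emph{across} the relay, on one more pair of leaves.

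As long as no gate is split and some gate has not fired, the relay is inert and the nets on its leaves reduce separately. When all gates have fired we say that the relay is \emph{triggered}. It then disappears by harmless steps, joining corresponding leaves.

\subsection{The Remaining Implications}
\begin{proof}[Proof of Theorem~\ref{thm:fa}(2)]
For each $(t,R)$ we build a context $C$ such that, for every $\pi$, the net $C[\pi]$ converges iff $(t,R)\in\FF(\pi)$. We use induction on $t$.

Let $t$ be empty. For each block of $R$ take a $\delta_4$ with $p_1$, or $p_1$ and $p_2$, on the block. Wire $p_3$ to $p_4$, and put mines on all its auxiliary ports. If such a cell is split, a mine faces a $\gamma$. If it fires, two mines face each other. So a reduction to normal form does not touch these cells, and it is a reduction of $\pi$ to a net which refuses $R$. Conversely, any such reduction of $\pi$ normalises $C[\pi]$.

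Let $t=\alpha t'$, and let $C'$ be the context for $(t',R)$. If $\alpha$ is an input, compose $C'$ with the $\gamma$ or wire which $\alpha$ attaches. This works because a step taken before an input can also be taken after it.

Otherwise let $C=G^m_\alpha\triangleright C'$, with $m=0$ for $\delta(X)$ and $m=1$ for $\gamma(x)$. Across the relay put a stub and the port $p_2$ of a \emph{watchdog}, which is an $\Omega$ with joined ends whose $\delta_1$ is replaced by a $\delta_2$, using $p_1$ as the end. While the relay is inert the watchdog keeps reproducing its redex. Once the relay is gone, an unsplit watchdog can fire with the stub, leaving no $\delta$ cell in its component.

If $(t,R)\in\FF(\pi)$, Lemma~\ref{lem:gadget}(2) and the induction hypothesis now show that $C[\pi]$ converges. Conversely, a reduction of $C[\pi]$ to normal form splits no gate, and because of the watchdog it triggers the relay. At that moment Lemma~\ref{lem:gadget}(1) gives a net $\pi'$ reached from $\pi$ by a sequentialisation of $\alpha$. By Lemma~\ref{lem:harmless}, the net still converges after the relay has disappeared. It is then the disjoint union of closed components and a reduct of $C'[\pi']$. So $(t',R)\in\FF(\pi')$, and $(t,R)\in\FF(\pi)$.
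\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa}(3)]
Here the test depends on the nets to be separated, since the depth of its readers does. Let $\Pi$ be a finite non-empty set of nets. Say that $t$ \emph{separates} $\rho$ from $\Pi$ if either
\begin{itemize}
\item $t\in\DD(\rho)$, and $t\notin\DD(\pi)$ for all $\pi\in\Pi$; or
\item $t\in\TT(\rho)$, and $t\notin\TT(\pi)\cup\DD(\pi)$ for all $\pi\in\Pi$.
\end{itemize}
We show by induction on $t$ that there is then a context $C$ such that $C[\rho]$ diverges and $C[\pi]$ terminates for all $\pi\in\Pi$. The case of a singleton $\Pi$ is the claim.

All members of $\Pi$ terminate. If $\rho$ diverges, the identity context will do. Otherwise $t$ is non-empty, say $t=\alpha t'$, and no member of $\Pi$ diverges on $\alpha$. If $\rho$ diverges on $\alpha$, take $C=O_X$, with $X=\{x\}$ when $\alpha=\gamma(x)$.

In the remaining case, let $\Pi'$ be the set of all $\pi'$ with $\pi\mac\alpha\pi'$ for some $\pi\in\Pi$. It is finite, since it consists of reducts of finitely many terminating nets. There is a net $\rho'$ with $\rho\mac\alpha\rho'$ such that either $\Pi'$ is empty or $t'$ separates $\rho'$ from $\Pi'$.

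If $\Pi'$ is non-empty, let $C'$ be given by the induction hypothesis. It terminates on its own, because $C'[\pi']$ terminates for $\pi'\in\Pi'$. If $\alpha$ is an input, then $\Pi'$ is indeed non-empty, and we compose $C'$ with the $\gamma$ or wire which $\alpha$ attaches.

Otherwise let $C=G^m_\alpha\triangleright C'$. When $\Pi'$ is empty, let $C'$ consist of caps and put an $\Omega$ across the relay. Choose $m$ large enough for Lemma~\ref{lem:gadget}(2) applied to $\rho\mac\alpha\rho'$, and for Lemma~\ref{lem:gadget}(3) applied to each member of $\Pi$. Then $C[\rho]$ can trigger the relay and diverge.

Let $\pi\in\Pi$. A reduction of $C[\pi]$ splits no gate, and it cannot go on for ever without triggering the relay, since the nets on the leaves terminate separately. If it does trigger the relay, Lemma~\ref{lem:gadget}(1) yields some $\pi'\in\Pi'$. Harmless steps then lead to a reduct of $C'[\pi']$ together with terminating closed components. By Lemma~\ref{lem:harmless} the reduction is finite.
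\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fa}(4)]
By (1), it suffices to show that $\cong_w$ satisfies the stronger clause for barbs. Let $\rho\cong_w\pi$ and $\rho{\downarrow_x}$. Use $G^1_{\gamma(x)}$ with a stub on $z$ and a fuse on $z'$. By Lemma~\ref{lem:gadget}(2), with $\rho$ this reduces to $\rho$ and some debris, the fuse having fired unsplit. So the fuse fires unsplit in the matching reduction with $\pi$.

The gate next to $z'$ has then fired, for otherwise the fuse would face an auxiliary port or a $\gamma$. The same applies to each gate along the series. By Lemma~\ref{lem:gadget}(1), the matching reduct consists of debris and a net $\pi'$ with $\pi\Rightarrow\pi'$ and $\pi'{\downarrow_x}$. Capping $o$ gives $\rho\cong_w\pi'$.
\end{proof}

\begin{corollary}[Compositionality]
In every system, the relations on machines in Theorem~\ref{thm:fa} are preserved by all contexts. They coincide with the corresponding contextual relations taken in any rich extension of the system.
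\end{corollary}
\begin{proof}
Every system has a rich extension, and $\TM\rho$ does not depend on kinds absent from $\rho$.
\end{proof}

\section{Discussion}
The nets compared in Theorem~\ref{thm:fa} may use only $\delta_2$, as in \cite{DTY}, but our tests use coarities up to four. For failures, some cell of coarity greater than two is necessary.

\begin{proposition}\label{prop:two}
In a non-empty system whose coarities are at most two, $\rho\lefin\pi$ does not imply $\FF(\rho)\subseteq\FF(\pi)$.
\end{proposition}
\begin{proof}
Let $\rho$ be a cap on $x$. Let $\pi$ be a $\delta$ cell $d$ with $p_1$ on $x$ and all other ports capped. The pair of the empty trace and $\{\{x\}\}$ is a failure of $\rho$ and not of $\pi$.

If $C[\rho]$ converges, then $C$ has a normal form $K$. We claim that every redex in a reduct of $K[\pi]$ involves a copy of $d$. Splitting a copy clearly preserves this, and so does firing two copies. Suppose a copy fires with a cell $d'$ of $K$. The exchange wires lead to capped ports. The other principal port of $d'$, if there is one, faced a copy of $d$, or a port which cannot interact, or an auxiliary port of $d'$ itself. In the last case its wire now ends at a capped port or forms a loop. So no redex between cells of $K$ is created.

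Each splitting consumes a $\gamma$ of $K$ and each firing consumes a copy of $d$. Hence $K[\pi]$ terminates, and $C[\pi]$ converges.
\end{proof}

Thus contexts of coarity two see strictly less than those of a rich extension, although coarity two suffices for universality according to \cite{DTY}. We have not characterised the two convergence preorders for systems which are not rich. For those we obtain soundness, and part (1) of Theorem~\ref{thm:fa} whenever there is a multiport kind.

The bound on words reads a global quantity, the number of status tokens. Its only use is to exclude infinite sequences of moves. Without it, the tokens which witness a transition still arrive in finitely many moves, so weak bisimilarity is unchanged and parts (1) and (4) still hold.

\section{Conclusions}
We have modified the multi-token machines of \cite{DTY} so that adequacy holds at every coarity, with no exception for vicious circles. The resulting model is fully abstract for barbed congruence and, in rich systems, for may and must convergence. Two questions remain open here: which observations of machines correspond to contexts of coarity two, and how the results extend to the calculus in which erasers interact.

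\end{document}
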